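\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{MainThm}{Theorem}
\newtheorem*{MainCor}{Corollary}
\newtheorem{Prp}{Proposition}[section]
\newtheorem{Lem}[Prp]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prp]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}[1]{\mathbb{Z}/#1}
\newcommand{\om}{\omega}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short proof of the classification of the finite abelian subgroups\\ of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\emph{We give a short proof of Blanc's classification, up to conjugation, of the finite abelian groups of birational maps of the complex plane. The proof shows both that the list is complete and that its types are distinct. It also corrects the printed list in a few places.}

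\subsection{Earlier work}
\begin{itemize}
\item After the classical work of Bertini, Kantor and Wiman, the groups of prime order were classified in \cite{BB,dF,BeBl}. Beauville \cite{Be} treated the $p$-elementary groups, using Tsen's theorem and Galois cohomology; see also \cite{EA}.
\item Blanc's thesis \cite{B1} lists all finite abelian groups (Theorems A and B there). Its proof follows the action on the singular fibres of conic bundles, and examines the automorphisms of del Pezzo surfaces one at a time. The groups with no non-rational fixed curve are the subject of the long article \cite{B2}. The cyclic case is refined in \cite{B3}.
\item Dolgachev and Iskovskikh \cite{DI} treat all finite groups, through Weyl groups and elementary links. The del Pezzo case is completed in \cite{CTZ}. Equations for equivariant conic bundles are studied in \cite{Ts}.
\item Loginov \cite{Lo} reproved the list of \emph{isomorphism} classes using invariant anticanonical curves. Ciliberto \cite{Ci} used Blanc's list to describe the rational $(\Z2)^r$-covers of the plane.
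\end{itemize}

\subsection{The method}
Like our predecessors, we start from the dichotomy between conic bundles and del Pezzo surfaces. Two observations then replace most of the case analysis.
\begin{itemize}
\item If $G$ preserves a pencil of rational curves, we pass to the quotient by $G$. By Tsen's theorem it is birationally a product of two lines. Since $G$ is abelian, the surface is recovered by extracting roots. This gives three normal forms (Proposition~\ref{normal}), whether or not the extension defining $G$ splits. The argument runs in the direction opposite to \cite{Ci}.
\item On a del Pezzo surface of degree at most $3$, the group is diagonal. Smoothness forces certain monomials into the equation, and these confine $G$ to a few explicit groups. The rank of the invariant Picard group is a count of invariant monomials (Lemma~\ref{count}).
\end{itemize}
Several ingredients are not new. The fixed curves and fixed points of Section~\ref{tools} are the invariants used in \cite{B1}. Our third invariant is a form of $H^1(G,\Pic S)$, due to Manin; see \cite{BP,KT}. The use of forced monomials for plane curves is classical and occurs in \cite{B1}. Section~\ref{large} condenses arguments of \cite{B1}, and we also follow it in starting from an element of order $3$ on a cubic surface.

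No result of \cite{B1,B2,B3} is assumed. We need no elementary links, no tables of Weyl groups, and no lists of automorphism groups in degree at most $3$.

\subsection{The results}
Write $\zeta_n=e^{2\pi i/n}$ and $\om=\zeta_3$. Let $\mu_n$ be the group of $n$-th roots of unity and $V$ the group $\{x\mapsto\pm x^{\pm1}\}$. A \emph{semi-invariant} is a non-zero function that the group multiplies by a character. A \emph{special curve} of $G$ is an irreducible non-rational curve fixed pointwise by a non-trivial element; its pointwise stabiliser is its \emph{inertia group}. In the tables, $2\times 6$ stands for $\Z2\times\Z6$, and the names are those of \cite{B1}.

\paragraph{List I: groups without special curves.} A generator is given by the image of $(x,y)$, or of $(x:y:z)$ in the last line. Here $m,n\ge1$.
\begin{center}
\begin{tabular}{|llll|}\hline
 & name & group & generators\\ \hline
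(1)&0.n, 0.mn&$n\times m$, \ $n\mid m$&$(\zeta_nx,y)$, $(x,\zeta_my)$\\
(2)&P1.22n, P1.22.1&$2\times 2n$&$(1/x,y)$, $(-x,\zeta_{2n}y)$\\
(3)&P1.222n, P1.222&$2^2\times 2n$&$(\pm x^{\pm1},y)$, $(x,\zeta_{2n}y)$\\
(4)&&$2^3$&$(\pm x,\pm y)$, $(1/x,1/y)$\\
(5)&P1.2222&$2^4$&$(\pm x^{\pm1},\pm y^{\pm1})$\\
(6)&P1s.24&$2\times4$&$(1/x,1/y)$, $(-y,x)$\\
(7)&P1s.222&$2^3$&$(-x,-y)$, $(1/x,1/y)$, $(y,x)$\\
(8)&Cs.24&$2\times4$&$\big(-x,-\frac xy\big)$, $\big(\frac1x,\frac{x-1}{(x+1)y}\big)$\\
(9)&0.V9&$3^2$&$(x:\om y:\om^2z)$, $(y:z:x)$\\ \hline
\end{tabular}
\end{center}

\paragraph{List II: groups with a special curve and an invariant pencil of rational curves.}
Let $Q=\mu_n$ or $V$ act on $x$. Let $p\in\C(x)^*$ be invariant and let $a,b\in\C(x)$ be semi-invariants. Consider the groups
\begin{align*}
J(Q;a,p)&=\{(x,u,y)\mapsto(q(x),u,\lambda y)\ \text{ preserving the surface }\ y^2=a(u^2-p)\},\\
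J'(Q;a,b)&=\{(x,y,z)\mapsto(q(x),\lambda y,\lambda'z)\ \text{ preserving the surface }\ ay^2+bz^2=1\},
\end{align*}
where $q\in Q$ and $\lambda,\lambda'\in\C^*$. For $f\in\C(x)^*$, let $B(f)\subset\PP^1$ be the set of points where $f$ has odd order. List II consists of:
\begin{itemize}
\item the groups $J$ with $|B(p)|\ge4$ and $a$ as in the table below;
\item the groups $J'$ for which at least two of $B(a)$, $B(b)$, $B(ab)$ have four or more points;
\item the groups $J'(\mu_2;x^2-c,x^2-1)$ with $c\ne0,1$.
\end{itemize}
For $J'$, let $r$ be the dimension of the span of the characters of $a$ and $b$ in $\widehat Q/\widehat Q^{2}$.
\begin{center}
\begin{tabular}[t]{|llll|}\hline
$J$&$Q$&$a$&group\\ \hline
C.2&$1$&$1$&$2$\\
C.ro.n&$\mu_n$, $n>1$ odd&$1$&$2n$\\
C.re.n&$\mu_n$, $n$ even&$x$&$2n$\\
C.2,n&$\mu_n$, $n$ even&$1$&$2\times n$\\
C.2,22&$V$&$1$&$2^3$\\
C.24&$V$&$x+1/x$&$2\times4$\\ \hline
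\end{tabular}\quad
\begin{tabular}[t]{|llll|}\hline
$J'$&$Q$&$r$&group\\ \hline
C.22&$1$&$0$&$2^2$\\
C.22,n&$\mu_n$, $n>1$&$0$&$2^2\times n$\\
C.2n2&$\mu_n$, $n$ even&$1$&$2\times2n$\\
C.22,22&$V$&$0$&$2^4$\\
C.422&$V$&$1$&$2^2\times4$\\
C.44&$V$&$2$&$4^2$\\ \hline
\end{tabular}
\end{center}

\paragraph{List III: groups with a special curve and no invariant pencil of rational curves.}
The first digit of a name is the degree $d$ of a del Pezzo surface:
\[
\begin{array}{ll}
d=4:\ \sum x_j^2=\sum\lambda_jx_j^2=0\ \text{ in }\PP^4, & d=3:\ F(w,x,y,z)=0\ \text{ in }\PP^3,\\[2pt]
d=2:\ w^2=C(x,y,z)\ \text{ in }\PP(2,1,1,1), & d=1:\ w^2=z^3+F_4(x,y)z+F_6(x,y)\ \text{ in }\PP(3,1,1,2).
\end{array}
\]
For $d\le3$ the generators are diagonal matrices. They act on $(x,y,z)$ if $d=2,3$, and on $(x,y)$ if $d=1$, and they fix the other coordinates. A single number denotes a scalar matrix. The surface is any smooth one whose equation is invariant.

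For $d=4$, the map $s_j$ changes the sign of $x_j$. In type 4.42 we take $(\lambda_j)=(1,-1,\xi,-\xi,0)$ with $\xi\neq0,\pm1$, and $\tau=(-x_2:x_1:x_4:x_3:x_5)$.

The last column lists the special curves. The symbols Ge and Be denote non-hyperelliptic curves of genus $3$ and $4$, fixed by the Geiser and Bertini involutions. The symbol H denotes a curve of genus $2$ with inertia group of order $3$. A number $m$ denotes an elliptic curve with inertia group of order $m$.

\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}[t]{|llll|}\hline
name&generators&group&curves\\ \hline
3.3&$\om$&$3$&3\\
3.33.1&$\om,(1,1,\om)$&$3^2$&3,3\\
3.33.2&$\om,(1,\om,\om^2)$&$3^2$&3\\
3.333&$\mu_3^3$&$3^3$&3,3,3,3\\
3.6.1&$\om,(1,1,-1)$&$6$&2,3\\
3.36&$\om,(\om,1,-1)$&$3\times6$&2,3,3\\
3.12&$\om,(1,-1,i)$&$12$&2,3\\
3.9&$(\zeta_9,\zeta_9^7,\zeta_9^4)$&$9$&3\\
3.6.2&$(-1,\om,\om^2)$&$6$&2\\ \hline
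2.G&$i$&$2$&Ge\\
2.G2&$i,(1,1,-1)$&$2^2$&Ge,2\\
2.G4.1&$i,(1,1,i)$&$2\times4$&Ge,4\\
2.G4.2&$i,(1,-1,i)$&$2\times4$&Ge,2\\
2.G22&$i,(\pm1,\pm1,1)$&$2^3$&Ge,2,2,2\\
2.G24&$i,(i,\pm1,1)$&$2^2\times4$&Ge,2,2,4\\
2.G44&$\mu_4^3$&$2\times4^2$&Ge,4,4,4\\
2.G3.1&$i,(1,1,\om)$&$6$&Ge,3\\
2.G6&$i,(-1,1,\om)$&$2\times6$&Ge,2,3\\
2.G12&$i,(i,1,\om)$&$2\times12$&Ge,3,4\\
2.G9&$i,(1,\om^2,\zeta_9)$&$18$&Ge,3\\
2.G8&$i,(1,\zeta_8,\zeta_8^5)$&$2\times8$&Ge,4\\
2.G7&$i,(\zeta_7,\zeta_7^4,\zeta_7^2)$&$14$&Ge\\
2.G3.2&$i,(1,\om,\om^2)$&$6$&Ge\\
2.4&$(i,1,1)$&$4$&4\\
2.24.1&$(i,1,1),(1,-1,1)$&$2\times4$&2,2,4\\
2.24.2&$(i,1,1),(1,i,-i)$&$2\times4$&4\\
2.44&$(i,1,1),(1,i,1)$&$4^2$&2,4,4\\
2.6&$(i,-i,-i\om)$&$6$&3\\
2.12&$(i,1,\om)$&$12$&3,4\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|llll|}\hline
name&generators&group&curves\\ \hline
1.B&$-1$&$2$&Be\\
1.B3.1&$-1,(1,\om)$&$6$&Be,3\\
1.B3.2&$-1,(\om,\om^2)$&$6$&Be\\
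1.$\sigma\rho$&$-\om$&$6$&Be,H\\
1.$\sigma\rho$3&$-\om,(1,\om)$&$3\times6$&Be,H,3,3\\
1.B2.1&$-1,(1,-1)$&$2^2$&Be,2,2\\
1.B6.1&$-1,(1,-\om)$&$2\times6$&Be,2,6\\
1.B6.2&$-1,(\om,-\om^2)$&$2\times6$&Be,2,2\\
1.$\sigma\rho$2.1&$-\om,(1,-1)$&$2\times6$&Be,H,2,2\\
1.$\sigma\rho$6&$-\om,(1,-\om)$&$6^2$&Be,H,6,6\\
1.$\rho$&$\om$&$3$&H\\
1.$\rho$3&$\om,(1,\om)$&$3^2$&H,3,3\\
1.$\rho$2&$\om,(1,-1)$&$6$&H,2\\
1.$\rho$6&$\om,(1,-\om)$&$3\times6$&H,3,6\\
1.6&$(1,-\om)$&$6$&6\\
1.5&$(1,\zeta_5)$&$5$&5\\
1.B5&$-1,(1,\zeta_5)$&$10$&Be,5\\
1.$\rho$5&$\om,(1,\zeta_5)$&$15$&H,5\\
1.$\sigma\rho$5&$-\om,(1,\zeta_5)$&$30$&Be,H,5\\
1.B2.2&$(i,-i)$&$4$&Be\\
1.B4.2&$(\zeta_8,\zeta_8^3)$&$8$&Be\\
1.$\sigma\rho$2.2&$\om,(i,-i)$&$12$&Be,H\\
1.$\sigma\rho$4&$\om,(\zeta_8,\zeta_8^3)$&$24$&Be,H\\
1.B10&$(i,-i),(1,\zeta_5)$&$20$&Be,5\\
1.B4.1&$-1,(i,1)$&$2\times4$&Be,2,4\\
1.B12&$-1,(i,\om)$&$2\times12$&Be,4,6\\ \hline
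4.222&$s_1,s_2,s_3$&$2^3$&2,2,2\\
4.2222&$s_1,\dots,s_5$&$2^4$&2,2,2,2,2\\
4.42&$s_5,\tau$&$2\times4$&2\\ \hline
\end{tabular}
\end{center}

A \emph{type} is a line of one of these tables, together with the values of the integers $m,n$ occurring in it.

\begin{MainThm}[Classification; Theorems A and B of \cite{B1}]
Every finite abelian subgroup of the Cremona group of the complex plane is conjugate to a group of Lists I--III. Every type occurs, and groups of different types are not conjugate.
\end{MainThm}

The lists differ from those printed in \cite{B1} in four respects, each of them a necessary correction.
\begin{enumerate}
\item Group (4) is missing there. List I is the corrected list of \cite[Theorem 5]{B2}.
\item In List II we drop the congruences that \cite{B1} imposes on the genus, since they exclude some groups. For instance, $\alpha(x,v)=(\om x,(x^3-1)/v)$ has order $6$ and $\alpha^3$ fixes an elliptic curve, whereas the printed type C.ro.3 requires genus $\equiv2\pmod 3$. For cyclic groups this was corrected in \cite{B3}.
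\item One group of type C.2n2 is then conjugate to a group of type C.2,4 (see Proposition~\ref{listII}). We list it once.
\item The types 2.44.1 and 2.44.2 of \cite{B1} coincide up to exchanging $x$ and $y$, because $[-1:1:i:i]=[1:-i:1:1]$ on $\PP(2,1,1,1)$.
\end{enumerate}
Remarks~\ref{formulas} and~\ref{fibres} translate List II into the terms of \cite{B1}. The group $J'(V;x+1/x,x-1/x)$ has type C.44, whose existence is left open there.

\begin{MainCor}[Theorems 1 and 3--6 of \cite{B1}]
Let $G$ be a finite abelian subgroup of the Cremona group.
\begin{enumerate}
\item $G$ has no special curve if and only if it is conjugate to a subgroup of $\Aut(\PP^2)$ or of $\Aut(\PP^1\times\PP^1)$, or to group (8). The latter is conjugate to no such subgroup. A cyclic group without special curves is linearisable.
\item The inertia group of a special curve is cyclic of order $2,3,4,5$ or $6$, and all these orders occur. The order is $2$ or $3$ if the genus exceeds $1$.
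\item There are infinitely many conjugacy classes of non-linearisable elements of each even order. Elements of finite order greater than $30$ preserve a pencil of rational curves. A non-linearisable element of odd order has order $3,5,9$ or $15$.
\item The possible isomorphism classes of $G$ are exactly $\Z m\times\Z n$, $\Z{2n}\times(\Z2)^2$, $(\Z4)^2\times\Z2$, $(\Z3)^3$ and $(\Z2)^4$.
\end{enumerate}
\end{MainCor}

\section{Actions on rational surfaces and their invariants}\label{tools}
\emph{We state the general facts to be used, and three conjugacy invariants. From now on $G$ is finite abelian, and ``pencil'' without qualification means a pencil of rational curves.}

\begin{itemize}
\item[(F1)] (Manin, Iskovskikh; see \cite{Is} or \cite[\S3]{DI}.) A finite subgroup $G$ of the Cremona group acts regularly on some smooth projective rational surface $S$, called a \emph{model}. Two models are related by blowing up and down orbits. Either $G$ preserves a pencil, or some model is a del Pezzo surface with $\rk\Pic(S)^G=1$. Any invariant pencil becomes, on a suitable model, a conic bundle in which the two components of each singular fibre are exchanged by some element of $G$.
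\item[(F2)] (Tsen.) A smooth conic over the function field of a complex curve has a rational point.
\item[(F3)] Over an algebraically closed field of characteristic $0$, a non-trivial finite abelian subgroup of $\mathrm{PGL}_2$ is conjugate to $\mu_n$ or to $V$. The quotient map of $\PP^1$ has two, respectively three, branch points. The orbits of $V$ have size $2$ or $4$, and its normaliser induces all permutations of its three involutions.
\end{itemize}
We also use the textbook description of del Pezzo surfaces \cite[Chapter 8]{D2}, and the description of the cohomology of a hypersurface by its Jacobian ring. Both are recalled where needed.

\paragraph{Special curves.} Blowing up and down affects only rational curves. Hence the special curves, with their inertia groups and the action of $G$ on them, depend only on the conjugacy class.

\paragraph{Fixed points.} Whether an abelian group has a fixed point does not depend on the model \cite{KS}. Indeed, at a fixed point it has an invariant tangent direction, which gives a fixed point on the blow-up. A cyclic group always has a fixed point, by the holomorphic Lefschetz formula.

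\paragraph{Classes modulo $2$.} Say that $G$ has \emph{property} (L) if the map $\Pic(S)^G\to(\Pic(S)/2)^G$ is onto. The corresponding statement holds for every permutation module, and blowing up an orbit adds such a module as a direct summand. So (L) does not depend on the model, and it holds on $\PP^2$ and $\PP^1\times\PP^1$.

\section{Groups that preserve a pencil}
\emph{We obtain three normal forms from the quotient surface, and sort them by their special curves.}

\medskip
Let $L$ be the function field of the surface. An invariant pencil gives a $G$-stable subfield $K=\C(x)$ over which $L$ is rational. Let $N$ be the kernel of the action on $K$, let $Q=G/N$, and put $K_0=K^Q$. By (F3) we may assume that $Q=\mu_n$ or $V$, and $N$ is cyclic or isomorphic to $(\Z2)^2$.

\begin{Prp}[Normal forms]\label{normal}
By a birational map that respects the pencil, $G$ is conjugate to one of the following:
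\begin{itemize}
\item[\rm(a)] a group of maps $(x,y)\mapsto(q(x),\lambda y)$ with $q\in Q$ and $\lambda\in\C^*$;
\item[\rm(b)] a group $J(Q;a,p)$ with $p$ not a square in $K_0$; here $N\cong\Z2$;
\item[\rm(c)] a group $J'(Q;a,b)$; here $N\cong(\Z2)^2$.
\end{itemize}
Up to conjugation, the group in {\rm(b)} depends only on $Q$, on $p$ modulo squares of $K_0$, and on the character of $a$ modulo $\widehat Q^{2}$. The group in {\rm(c)} depends only on $Q$ and the unordered triple $B(a),B(b),B(ab)$.
\end{Prp}
\begin{proof}
Galois theory gives $L^N=K\otimes_{K_0}L^G$, and $L^N$ is rational over $K$ by L\"uroth's theorem. Thus $L^G$ is the function field of a conic over $K_0$. By (F2),
\[L^G=K_0(u),\qquad L^N=K(u).\]

Let $\psi$ be a character of $N$, of order $m$. Since $G$ is abelian, $\psi$ extends to $G$. By the normal basis theorem, this extension is the character of a semi-invariant $y\in L$. The character of $y^m$ is trivial on $N$, so it is the character of a semi-invariant $a\in K$. Hence
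\[y^m=af,\qquad f\in K_0(u).\]
We may alter $f$ by $m$-th powers and by elements of $K_0^*$, at the cost of changing $y$ and $a$. Over $\overline{K_0}$, the branch points of $K(u,y)/K(u)$ are the points where the order of $f$ is not divisible by $m$. They therefore form a set defined over $K_0$.

If $N=1$, then $L=K(u)$ and we are in case (a). Let $N$ be cyclic of order $m\ge2$, and take $\psi$ faithful, so that $L=K(u,y)$. By (F3), $\operatorname{div}f\equiv j(P_1-P_2)$ modulo $m$, with $j$ prime to $m$.
\begin{itemize}
\item If $P_1,P_2$ are rational over $K_0$, put them at $u=0,\infty$. Replacing $\psi$ by a power, we may take $f=u$. Then $L=K(y)$, which is case (a).
\item If they are conjugate, then $j\equiv-j$, so $m=2$. We may take for $f$ an irreducible quadratic polynomial. Completing the square gives the equation of (b).
\end{itemize}
If $N\cong(\Z2)^2$, the covering $L/L^N$ has three branch points. Each pair of them is the branch locus of an intermediate double covering, so it is defined over $K_0$. Hence all three points are rational; put them at $u=0,1,\infty$. We obtain semi-invariants $y,z\in L$ and $a,b\in K$ with $ay^2=u$ and $bz^2=1-u$. This is the equation of (c).

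In (b) and (c), $G$ is contained in $J$ or $J'$ and has the same order, so equality holds.

We now prove the last two assertions. In (b), rescaling $u$ and $y$ changes $p$ by any square of $K_0$, and $a$ by the square of any semi-invariant. By (F2), any $c\in K_0^*$ can be written $c=s^2-pt^2$ with $s,t\in K_0$. The identity
\[\Big(\frac{su+pt}{tu+s}\Big)^2-p=\frac{c\,(u^2-p)}{(tu+s)^2}\]
then lets us multiply $a$ by $c$. So only the character of $a$ modulo squares matters.

In (c), two semi-invariants with the same set $B$ differ by the square of a function, which is itself a semi-invariant and can be absorbed into $y$ or $z$. Dividing the equation by $ay^2$ replaces $(a,b)$ by $(1/a,-b/a)$, so the three sets play the same role.
\end{proof}

In particular, $a$ in (b) can be taken as in List II. Conversely, the groups $J$ and $J'$ are abelian and act faithfully on surfaces that are rational by (F2). The character group of $J$ is generated by $\widehat Q$ and the character $\chi_y$ of $y$, subject to $\chi_y^2=\chi_a$. For $J'$ the relations are $\chi_y^2\chi_a=\chi_z^2\chi_b=1$. This gives the structures in List II.

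\begin{Lem}\label{curves}
For $f\in K^*$, let $\Gamma_f$ be the double covering of the $x$-line defined by $\sqrt f$. In case {\rm(a)} there is no special curve. In cases {\rm(b)} and {\rm(c)} the special curves are the $\Gamma_f$ with $|B(f)|\ge4$, where $f=p$, respectively $f\in\{a,b,ab\}$. Each has an inertia group of order $2$ contained in $N$, and a $G$-equivariant map of degree $2$ to $\PP^1$.
\end{Lem}
\begin{proof}
A special curve does not lie in a fibre, so its inertia group lies in $N$. It remains to read off the points of the generic fibre fixed by non-trivial elements of $N$. They are $y=0,\infty$ in (a), and $y=0$ in (b). In (c) they are $y=0$, $z=0$ and the points at infinity.
\end{proof}

We shall use two further remarks. First, $B(ab)$ is the symmetric difference of the $Q$-invariant sets $B(a)$ and $B(b)$. Second,
\begin{equation}\label{four}
\text{if $Q=V$ and $a$ is a semi-invariant, then $4$ divides $|B(a)|$.}
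\end{equation}
Indeed, $\operatorname{div}a$ is invariant and of degree $0$, so an even number of orbits of size $2$ occur in it with odd multiplicity.

\begin{Prp}\label{listI}
Suppose that $G$ preserves a pencil and has no special curve. Then $G$ is conjugate to one of the groups {\rm(1), (2), (3), (5)} of List I, or belongs to one of at most four further conjugacy classes. At most two of these consist of groups $(\Z2)^3$, and at most two of groups $\Z2\times\Z4$; no other structure occurs among them.
\end{Prp}
\begin{proof}
\emph{Case} (a). If $Q$ is cyclic, then $G\subset(\C^*)^2$, and a monomial change of coordinates gives (1), by the Smith normal form. If $Q=V$, then $G=\{(q,\lambda):\lambda^m=\theta(q)\}$, where $m=|N|$ and $\theta\in\widehat V$. For $\theta\ne1$ this is (2), after a change of $x$. For $\theta=1$ and $m$ even it is (3). For $\theta=1$ and $m$ odd, multiplying $y$ by $x+1/x$ makes $\theta$ non-trivial.

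Note that we are in case (a), possibly for another pencil, whenever $L$ is generated by one semi-invariant over a $G$-stable subfield $\C(x')$. In particular this holds when two semi-invariants generate $L$.

\emph{Case} (b). By Lemma~\ref{curves}, either $p$ is a square in $K$, or $K(\sqrt p)$ is rational with Galois group $Q\times\Z2$ over $K_0$. In the latter case (F3) forces $Q=\mu_n$ with $n$ odd or $n=2$.

If $Q=V$, it follows that $\sqrt p\in K$ is a semi-invariant with a non-trivial character $\eta$. The group depends only on $(\eta,\chi_a)$. Up to the normaliser of $V$ there are three possibilities: $\chi_a=1$, $\chi_a=\eta$, or neither. They give one group $(\Z2)^3$ and two groups $\Z2\times\Z4$.

Let $Q=\mu_n$, so that $K_0=\C(t)$ with $t=x^n$. We can arrange that $p=t$, or that $n=2$ and $p=t-1$:
\begin{itemize}
\item If $\sqrt p\in K$, then $p=t$ modulo squares.
\item If $\sqrt p\notin K$ and $n$ is odd, then $K(\sqrt p)/K_0$ has two branch points. They are $t=0,\infty$ (by the choice of $x$ if $n=1$), so again $p=t$ modulo squares.
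\item If $\sqrt p\notin K$ and $n=2$, there are three branch points, say $t=0,1,\infty$. So $p$ is $t-1$ or $t(t-1)$ modulo squares, and $x\mapsto1/x$ exchanges these two cases.
\end{itemize}
If $p=x^n$, divide $u$ and $y$ by $x^{\lfloor n/2\rfloor}$. The equation becomes $y^2=u^2-x$, $y^2=x(u^2-1)$ or $y^2=u^2-1$. In the first two cases $L=\C(u,y)$. In the third, $L$ is generated by $x$ over the function field of a conic.

If $p=x^2-1$, the surface is the quadric $y^2=u^2-x^2+1$ or the cubic $y^2=x(u^2-x^2+1)$. The point $(x,u,y)=(0,i,0)$ is smooth on the first and double on the second. Projecting from it shows that the semi-invariants $x/(u-i)$ and $y/(u-i)$ generate $L$. So every group with $Q$ cyclic falls under (a).

\emph{Case} (c). Each of $B(a),B(b),B(ab)$ has $0$ or $2$ points.
\begin{itemize}
\item If all three are empty, take $a=b=1$. Then $G=Q\times V$ acts on the product of a line and a conic. It is (5) if $Q=V$, and falls under (a) otherwise.
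\item If exactly one is empty, take $b=1$. By \eqref{four}, $Q$ is cyclic. If $Q$ fixes both points of $B(a)$, take $a=x$; then $L=\C(y,z)$. Otherwise $Q=\mu_2$ and we may take $a=x^2-1$. This is one more group $(\Z2)^3$.
\item If none is empty, they are the three pairs in a set of three points. Then $Q$ fixes these points, so $Q=1$. Take $a=x$ and $b=x-1$; then $L=\C(y,z)$.\qedhere
\end{itemize}
\end{proof}

\begin{Prp}\label{listII}
If $G$ preserves a pencil and has a special curve, it is conjugate to a group of List II.
\end{Prp}
\begin{proof}
By Proposition~\ref{normal} and Lemma~\ref{curves}, only case (c) with exactly one special curve needs attention. We may assume that $B(a)$ and $B(b)$ are disjoint pairs. By \eqref{four}, $Q=\mu_n$. One of the pairs contains a point other than $0,\infty$, so $n\le2$.

If $n=2$ and neither pair is $\{0,\infty\}$, we get $J'(\mu_2;x^2-c,x^2-1)$, which is in the list. Otherwise we may assume that $n=1$ and $a,b$ are polynomials of degree at most $2$, or that $n=2$, $a=x$ and $b=x^2-1$. Put $s=y/z$. The equation reads $(1/z)^2=a(x)s^2+b(x)$, which is a conic over $\C(s)$. So $s$ defines a second invariant pencil. In both cases, the only non-trivial element of $G$ that fixes $s$ is $(x,-y,-z)$. For this pencil we are therefore in case (b).
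\end{proof}

The next two remarks are not needed for the proof. They recover the descriptions given in \cite{B1}.

\begin{Rem}\label{formulas}
Let $Q_0\subset Q$ fix the coefficients of the equation in (b) or (c). By (F2), the conic has a rational parameter $v$ over $K^{Q_0}$. In the coordinates $(x,v)$, a lift of $Q_0$ acts on $x$ alone. For suitable $v$, the group $N$ is generated by $v\mapsto g/v$ and, in case (c), by $v\mapsto(hv-g)/(v-h)$, with $g,h\in K^{Q_0}$.

For type C.24, \cite{B1} uses the generators $(1/x,v)$ and $\big(-x,\nu(x)\frac{v-\nu(-x)}{v-\nu(x)}\big)$, with $\nu\in\C(a)$ and $a=x+1/x$. On the special curve $v^2=\nu(x)\nu(-x)$, the function $av$ is invariant. So this group is $J(V;a,p)$ with $p=a^2\nu(x)\nu(-x)$. By (F2), every $p\in K_0^*$ has this form.
\end{Rem}

\begin{Rem}\label{fibres}
Let $\alpha$ generate a group of type C.re.n, and put $|B(p)|=2k$. Regard $p$ as a function of $t=x^n$, and let $j$ be the number of points among $t=0,\infty$ where it has odd order. Then $B(p)$ consists of $2k/n$ free orbits, and $2k/n\equiv j\pmod2$. The two points of $\Gamma_p:u^2=p$ over $x=0$ are exchanged by $\alpha$ if the order of $p$ at $t=0$ is odd, and are fixed otherwise. The same holds at $\infty$. So $\alpha$ has $4-2j$ fixed points on $\Gamma_p$.

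On a conic bundle as in (F1), the fibre over $x\ne0,\infty$ is singular exactly when $\alpha^n$ exchanges its components, that is, when $x\in B(p)$. Over $0$ or $\infty$, the map $\alpha$ fixes the two points of $\Gamma_p$ if the fibre is smooth and exchanges them if it is singular. So there are $2k+j$ singular fibres. The values $j=0,1,2$ give the three subcases of \cite[Theorem A]{B1}.
\end{Rem}

\section{Del Pezzo surfaces of degree at least 4}\label{large}
\emph{In this section and the next, $G$ acts on a del Pezzo surface $S$ of degree $d$ with $\rk\Pic(S)^G=1$. For $d\ge4$ we find an invariant pencil, with four exceptions.}

\begin{Lem}\label{orbits}
The size of every orbit of $(-1)$-curves is divisible by $d$.
\end{Lem}
\begin{proof}
The sum of an orbit is $-mK_S$ for some rational $m$. Intersecting with a $(-1)$-curve shows that $m$ is an integer. Intersecting with $-K_S$ shows that the orbit has size $md$.
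\end{proof}

\begin{Lem}\label{pencil}
If $d\ge4$ and $G$ fixes a point $P$, then $G$ preserves a pencil.
\end{Lem}
\begin{proof}
The sections of $-K_S$ that vanish to order at least $2$ at $P$ form a $G$-stable space of dimension at least $(d+1)-3\ge2$. Two independent eigenvectors span an invariant linear system of singular anticanonical curves. Every component $C$ of such a curve $D$ is rational: either $C=D$ is singular of arithmetic genus $1$, or $p_a(C)=h^0(K_S+C)=h^0(C-D)=0$. Removing the fixed part and taking the Stein factorisation gives the pencil.
\end{proof}

\begin{Prp}\label{dlarge}
If $d\ge4$ and $G$ preserves no pencil, then $G$ is group {\rm(9)} or has type {\rm4.222}, {\rm4.2222} or {\rm4.42}.
\end{Prp}
\begin{proof}
By Lemma~\ref{pencil}, $G$ has no fixed point, so it is not cyclic. Lemma~\ref{orbits} excludes the blow-ups of one or two points of $\PP^2$.

\emph{$S=\PP^2$.} Lift the elements of $G$ to $\mathrm{SL}_3$. They have no common eigenvector, so two of them satisfy $AB=\om BA$. Then $B$ permutes the eigenlines of $A$ cyclically, and in a suitable basis $A,B$ generate (9). This group is its own centraliser in $\mathrm{PGL}_3$, so it equals $G$.

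\emph{$S=\PP^1\times\PP^1$.} Some element exchanges the factors; write it as $(x,y)\mapsto(\lambda(y),x)$. The elements that preserve the factors commute with it, so they have the form $(\beta(x),\beta(y))$. These $\beta$ form an abelian group containing $\lambda$. By (F3) we may assume that $\lambda(x)=cx$ and that each $\beta(x)$ is a multiple of $x^{\pm1}$. Then $x/y$ defines an invariant pencil, a contradiction.

\emph{$d=6$.} By Lemma~\ref{orbits}, $G$ is transitive on the hexagon of $(-1)$-curves. Being abelian, it contains an element $g$ that rotates the hexagon with order $6$. The complement of the hexagon is a torus. On it, $g$ is a translation composed with a monomial map of characteristic polynomial $T^2-T+1$. This polynomial takes the value $1$ at $T=1$, so $g$ has exactly one fixed point in the torus. Then $G$ fixes this point, a contradiction.

\emph{$d=5$.} Here $\Aut(S)=\mathfrak S_5$ and $5$ divides $|G|$, so $G$ is cyclic, a contradiction.

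\emph{$d=4$.} We recall the standard picture \cite[\S8.6]{D2}. Each of the five singular quadrics containing $S$ carries two families of planes, which cut out two classes of conics $C_j,C_j'$. The classes $e_j=C_j-C_j'$ form a basis of $K_S^\perp\otimes\mathbb Q$. The group $\Aut(S)$ acts faithfully on them by signed permutations with an even number of minus signs. The elements that induce the trivial permutation form the group $A=\gen{s_1,\dots,s_5}$ of order $16$, where $s_j$ fixes $e_j$ and negates the other four classes.

Put $G_0=G\cap A$. The group $G/G_0$ acts faithfully on the line of quadrics containing $S$, and preserves a set of five points. By (F3) it is cyclic. Let $g\in G$ induce a generator, of order $h$. If $h>1$, the cycle type of $g$ is $(2,2,1)$, $(3,1,1)$, $(4,1)$ or $(5)$. The signs of an element of $G_0$ are constant on each cycle.
\begin{itemize}
\item If $h=5$, then $G_0=1$ and $G$ is cyclic, which is excluded.
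\item If $h=3$, say with cycle $(123)$, then $G_0\subset\gen{s_4,s_5}$. So $G$ acts on the four points $x_4=x_5=0$ through $\Z3$ and fixes one of them, which is excluded.
\item If $h=2$ or $4$, let $5$ be the fixed index. Then $G_0$ fixes $e_5$, so $g(e_5)=-e_5$. Hence exactly one other cycle of $g$ carries an odd number of minus signs. If $h=4$, this gives $g^4=s_5$; since $G_0\subset\gen{s_5}$, the group $G$ would be cyclic.

So $h=2$, say with cycles $(12)(34)$ and $g^2=s_1s_2$. Since $G_0\subset\gen{s_1s_2,s_5}$, we get $G=\gen{g,s_5}$. The two quadrics preserved by $g$ are the fifth singular one and a smooth one. Taking them as equations, we may assume that $(\lambda_j)=(1,-1,\xi,-\xi,0)$ and that $g$ is a signed permutation of the coordinates. After changing signs of coordinates, $g$ is $\tau$ or $\tau s_5$. This is 4.42.
\item If $h=1$, each $e_j$ is negated by half of the elements of $G$. So on average an element negates $5/2$ of the classes. The identity negates none, each $s_j$ negates four, and every other element of $A$ negates two. Hence $G$ contains at least two of the $s_j$, say $s_1$ and $s_2$. The group $\gen{s_1,s_2}$ has fixed points, and the non-trivial classes of $A/\gen{s_1,s_2}$ are those of $s_3,s_4,s_5$. So $G$ is 4.222 or 4.2222.\qedhere
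\end{itemize}
\end{proof}

\section{Del Pezzo surfaces of degree at most 3}
\emph{Here the classification becomes a calculation with monomials.}

\subsection{The invariant Picard rank}
The anticanonical ring presents $S$ as a hypersurface $F=0$ of the shape given in List III. The group $G$ acts on this ring, so we may choose the coordinates to be eigenvectors; completing the square and the cube preserves this property.

Let $\widetilde G$ be the group of diagonal matrices that induce elements of $G$, leave $F$ invariant, fix $w$ if $d\le2$, and fix $z$ if $d=1$. Weighted rescaling shows that $\widetilde G\to G$ is onto, with kernel the scalars $\mu_d$. A \emph{reflection} is an element of $G$ that can be written so as to scale just one coordinate.

\begin{Lem}[Counting monomials]\label{count}
For any finite diagonal group $G$ acting on $S$, the number $\rk\Pic(S)^G-1$ is the number of $\widetilde G$-invariant monomials in $P_d$, minus the number of those in $R_d$, where:
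\begin{center}\upshape
\begin{tabular}{|c|l|l|}\hline
$d$&$P_d$&$R_d$\\ \hline
$3$&monomials of degree $6$ in $w,x,y,z$ divisible by $wxyz$&$xyz,\ wyz,\ wxz,\ wxy$\\
$2$&monomials of degree $6$ in $x,y,z$ divisible by $xyz$&$yz,\ xz,\ xy$\\
$1$&monomials of degree $5$ or $7$ in $x,y$ divisible by $xy$&$y,\ x$\\ \hline
\end{tabular}
\end{center}
In particular, the rank depends only on $\widetilde G$ and not on $F$.
\end{Lem}
\begin{proof}
Let $D=\deg F$; the sum of the weights is $D+1$. Let $\Omega$ be the contraction of $dw\wedge dx\wedge dy\wedge dz$ with the weighted Euler field. We use the theorem of Griffiths and Steenbrink (\cite{St}, \cite[\S4]{D1}): the map $A\mapsto\operatorname{Res}(A\Omega/F^2)$ identifies the part of degree $D-1$ of the Jacobian ring $\C[w,x,y,z]/(F_w,F_x,F_y,F_z)$ with the primitive part of $H^{1,1}(S)$. The latter is $K_S^\perp\otimes\C$, of dimension $9-d$. The form $\Omega/F^2$ has the same character as $wxyz$.

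For $d=3$, this part of the ring consists of the quadrics modulo the four partial derivatives. For $d=2$, it consists of the cubics in $x,y,z$ modulo $F_x,F_y,F_z$. For $d=1$, the relations $F_w,F_z$ eliminate $w$ and $z^2$, leaving $z\,\C[x,y]_3\oplus\C[x,y]_5$ modulo $F_x,F_y$. In each case there are $10$ monomials and $d+1$ relations, which are independent by dimension. The derivative $F_x$ has the character of $1/x$, and likewise for the others. Multiplying all characters by that of $wxyz$ gives $P_d$ and $R_d$.
\end{proof}

\subsection{Degree 1}
\begin{Prp}\label{d1}
If $d=1$, then $G$ is in List III.
\end{Prp}
\begin{proof}
Here $G=\widetilde G\subset(\C^*)^2$. Since $S$ is not singular at $(0:1:0:0)$, one of $x^6,x^5y,x^4$ occurs in $F_6$ or $F_4$, and is therefore invariant. The same holds for one of $y^6,xy^5,y^4$.

Also $F_6\ne0$, since otherwise $S$ is singular over the roots of $F_4$. So if $x^4$ and $y^4$ are both invariant, reducing the exponents of a monomial of $F_6$ modulo $4$ shows that $x^6$, $y^6$ or $xy^5$ is invariant too. Up to exchanging $x$ and $y$, the group $G$ therefore lies in one of five groups:
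\[
\begin{array}{c|c|c|c|c}
x^6,\ y^6&x^6,\ xy^5&x^5y,\ xy^5&x^4,\ xy^5&x^4,\ y^6\\ \hline
\mu_6^2&\gen{-\om,(1,\zeta_5)}&\gen{\om,(\zeta_8,\zeta_8^3)}&\gen{(i,-i),(1,\zeta_5)}&\mu_4\times\mu_6
\end{array}
\]
Each of them acts on the smooth surface whose forms $F_4,F_6$ are made of the two monomials above it. We go through their subgroups, up to exchanging $x$ and $y$.
\begin{itemize}
\item A subgroup of $\mu_6^2$ is the product of one of the five subgroups of $\mu_2^2$ and one of the six subgroups of $\mu_3^2$. Ten of these products contain the scalar $-1$, and four more contain the scalar $\om$. With $\gen{(1,-\om)}$, they are the first fifteen entries of degree $1$. All the others lie in $\gen{(-1,\om)}$ or $\gen{(-\om,\om^2)}$.
\item The three middle groups are cyclic of orders $30$, $24$ and $20$. Their subgroups not yet met are the next $4+4+1$ entries.
\item A subgroup of $\mu_4\times\mu_6$ not contained in $\mu_6^2$ either contains $\mu_4\times\mu_2$, which gives the last two entries, or lies in $\gen{(i,\om)}$ or $\gen{(i,-\om)}$.
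\end{itemize}
So a group that is not listed lies in $\gen{(i,\om)}$, $\gen{(i,-\om)}$ or $\gen{(-\om,\om^2)}$. These three groups fix neither $x$ nor $y$, but they fix $x^4y^3$, $x^2y^3$ and $x^4y$ respectively. By Lemma~\ref{count} their invariant Picard rank is at least $2$, and hence so is that of their subgroups.
\end{proof}

\subsection{Degrees 2 and 3}
For $e=3,4$, put $T_1=\mu_e^3$ and $T_2=\gen{\zeta_e,(\zeta_e,1,\zeta_{e-1})}$.

\begin{Lem}\label{plane}
Let $C(x,y,z)$ be a smooth form of degree $e\in\{3,4\}$. Let $H$ be a group of diagonal matrices that leaves $C$ invariant and contains the scalars $\mu_e$. Up to permuting the variables, $H$ lies in $T_1$ or $T_2$, or is generated by $\mu_e$ and one of
\[
e=3:\ (1,-1,i),\ (\zeta_9,\zeta_9^7,\zeta_9^4);\qquad
e=4:\ (1,\om^2,\zeta_9),\ (1,\zeta_8,\zeta_8^5),\ (\zeta_7,\zeta_7^4,\zeta_7^2),\ (1,\om,\om^2).
\]
Thus $H$ is given by one of the first eight entries of degree $3$ in List III, or one of the first fourteen entries of degree $2$. All of these occur.
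\end{Lem}
\begin{proof}
Since the curve is not singular at the coordinate points, for each variable $v$ there is a variable $\varphi(v)$ such that $v^{e-1}\varphi(v)$ occurs in $C$. Up to renaming there are seven maps $\varphi$. Five of them give the following monomials. On the right is the order of the diagonal group fixing them, divided by $e$.
\[
\begin{array}{l|l}
x^e,\ y^e,\ z^e&e^2\\
x^e,\ y^e,\ z^{e-1}y&e(e-1)\\
x^e,\ y^{e-1}x,\ z^{e-1}y&(e-1)^2\\
x^e,\ y^{e-1}z,\ z^{e-1}y&e(e-2)\\
x^{e-1}y,\ y^{e-1}z,\ z^{e-1}x&e^2-3e+3
\end{array}
\]
The first two groups are $T_1$ and $T_2$. For $e=3$ the fourth lies in $T_1$. The others are generated by $\mu_e$ and, in order, the matrices of the statement other than $(1,\om,\om^2)$. Their proper subgroups containing $\mu_e$ lie in $T_1$ or $T_2$, because
\[(1,-1,i)^2=(1,1,-1),\qquad(1,\om^2,\zeta_9)^3=(1,1,\om),\qquad(1,\zeta_8,\zeta_8^5)^2=(1,i,i).\]
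In each row, the sum of the three monomials is a smooth form.

For the two remaining maps, $C$ contains $y^{e-1}x$ and $z^{e-1}x$. It also contains some $y^jz^{e-j}$, since $x$ does not divide it. Hence every $(\alpha,\beta,\gamma)\in H$ satisfies $(\beta/\gamma)^{e-1}=1$ and $\alpha/\gamma=(\beta/\gamma)^j$. So if $H\neq\mu_e$, it is generated by $\mu_e$ and an element of prime order $e-1$, which has $\alpha=1$ and $\beta\ne\gamma$. We may take this element to be $(1,1,\zeta_{e-1})\in T_2$, or $(1,\om,\om^2)$ with $e=4$. The latter fixes a general combination of $x^4,xy^3,xz^3,y^2z^2$, which is smooth by Bertini's theorem.

Finally, up to permutation, $T_1/\mu_e\cong(\Z e)^2$ has four subgroups if $e=3$ and seven if $e=4$. The cyclic group $T_2/\mu_e$ adds those of orders $2,6$, respectively $3,6,12$. The entries of List III are arranged in this order.
\end{proof}

\begin{Prp}\label{d2}
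If $d=2$, then $G$ is in List III.
\end{Prp}
\begin{proof}
If $\widetilde G$ contains the scalar $i$, which induces the Geiser involution, we apply Lemma~\ref{plane} to $\widetilde G$ and are done. Otherwise we apply it to $H=\mu_4\widetilde G$. The group $G\cong H/\mu_4$ has even order by Lemma~\ref{orbits}. This leaves three cases.

\emph{$H\subset T_1$.} In Lemma~\ref{count}, the monomial $x^4yz$ and its permutations cancel $R_2$. So neither $x^2y^2z^2$ nor any permutation of $xy^2z^3$ is invariant. Read all exponents modulo $4$. Since $\widetilde G$ contains $-1$ but not $i$, the group of invariant monomials is generated by its elements of degree $2$ modulo $4$. Up to permutation, each of these must be $x^2$ or $(xy)^{\pm1}$. If all three variables occurred among them, then a permutation of one of the excluded monomials
\[xy\cdot(yz)^2,\qquad(xy)^2\cdot z^2,\qquad x^2\cdot y^2\cdot z^2\]
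would be invariant. So one variable, say $x$, does not occur, and $(i,1,1)\in\widetilde G$.

The subgroups of $T_1/\gen{-1,(i,1,1)}\cong\Z2\times\Z4$ that avoid the class of $i$ are generated by $1$, $(1,-1,1)$, $(1,i,-i)$, $(1,i,1)$ or $(1,1,i)$. They give 2.4, 2.24.1, 2.24.2 and, twice, 2.44.

\emph{$H\subset T_2$ and $|G|=6$ or $12$.} Then $(1,1,\om)\in\widetilde G$. The only monomials of $P_2$ and $R_2$ that it fixes are $x^2yz^3$, $xy^2z^3$ and $xy$. Since $yz^3$ is invariant, the last two cancel, and so $x^2$ is not invariant. The $2$-part of $G$ is cyclic, and its generator is therefore $(i^a,i^b,i^b)$ with $a$ odd and $b\not\equiv a\pmod 4$. Up to sign and inversion it is $(i,1,1)$ or $(i,-i,-i)$. This gives 2.12 or 2.6.

\emph{$G$ is generated by some $(i^a,\zeta_8,\zeta_8^5)$.} This element fixes no monomial of $R_2$. It multiplies $x^2y^3z$ by $(-1)^a$ and $x^2y^2z^2$ by $-(-1)^a$, so it fixes one of them. The invariant rank is then at least $2$, and this case does not occur.
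\end{proof}

\begin{Prp}\label{d3}
If $d=3$, then $G$ is in List III.
\end{Prp}
\begin{proof}
Suppose that $G$ contains a reflection of order $3$, say in $w$. Then $F=w^3+C(x,y,z)$ with $C$ smooth. The elements of $\widetilde G$ that fix $w$ form a copy of $G$, and Lemma~\ref{plane} applies to it.

Assume from now on that there is no such reflection. By Lemma~\ref{orbits}, $G$ has an element $g$ of order $3$. Two of its eigenvalues agree, so we may write $g=\operatorname{diag}(1,1,\alpha,\beta)$ with $\alpha,\beta\in\{\om,\om^2\}$.

We claim that $F$ has a monomial in $w,x$ alone. If not, $F=yq_1(w,x)+zq_2(w,x)+\cdots$, and smoothness along $y=z=0$ forces $q_1,q_2\ne0$. As $F$ is an eigenvector of $g$, it follows that $\alpha=\beta$ and that there are no further terms. But then $S$ is singular along $w=x=0$. This proves the claim. So $g$ fixes $F$, and
\[F=U(w,x)+W(y,z)+\ell(w,x)\,yz,\]
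where $\ell=0$ if $\alpha=\beta$, and where we may take $W=y^3+z^3$ if $\alpha\ne\beta$.

By smoothness, $U$ and $W$ have simple roots. The group $G$ permutes these roots through cyclic groups of orders $h_U,h_W\le3$. If $h_U=3$, then $U$ is a combination of $w^3$ and $x^3$. If $h_U=2$, it is a combination of $w^3$ and $wx^2$, up to exchanging $w$ and $x$. In particular, if $h_U\ne2$, then $\widetilde G$ scales $w$ and $x$ by cube roots of unity. The same holds for $W$.

\emph{Neither order is $2$.} Then $\widetilde G\subset\mu_3^4$, and $|G|=3$ or $9$. In Lemma~\ref{count}, the monomial $w^3xyz$ and its permutations cancel $R_3$. So no permutation of $w^2x^2yz$ is invariant. If $|G|=3$, this is false, since $g$ fixes $w^2xy^2z$ or $w^2x^2yz$. If $|G|=9$, then $\widetilde G$ is the subgroup of $\mu_3^4$ fixing a monomial with exponents in $\{0,1,2\}$ and degree divisible by $3$. No exponent is $0$, because there is no reflection. So this monomial is a permutation of $w^2x^2yz$, again a contradiction.

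\emph{One order is $2$.} We may assume it is $h_U$: if $\alpha\ne\beta$ then $h_W=3$, and otherwise the situation is symmetric. If $h_W\le2$, then $\ell=0$, and the nine lines joining a root of $U$ to a root of $W$ lie on $S$. They are permuted through a $2$-group, contrary to Lemma~\ref{orbits}.

So $h_W=3$, and modulo scalars $G\subset\{1\}\times\mu_2\times\mu_3\times\mu_3$. Its $3$-part contains no reflection, so it equals $\gen g$. Now $h_W=3$ gives $\alpha\ne\beta$, and $G$ is 3.6.2. This group acts on the smooth cubic $w^3+wx^2+y^3+z^3=0$.
\end{proof}

\section{Separating the cases}
\emph{The invariants of Section~\ref{tools} distinguish all the types. They also identify the four classes left unnamed in Proposition~\ref{listI}.}

\begin{Lem}\label{cs}
Group {\rm(8)} has no special curve and does not have property {\rm(L)}.
\end{Lem}
\begin{proof}
Call the two generators $g_1,g_2$. They commute, they act on the $x$-line as $V$, and $g_1^2=g_2^2=(x,-y)$. This involution generates $N$ and fixes only rational curves, so there is no special curve.

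Take a model on which $x$ defines a conic bundle, with fibre class $f$. We claim that the fibre over $x=0$ is singular and that $g_1$ exchanges its components. If not, then after contracting a component if necessary, $g_1$ acts regularly on a $\PP^1$-bundle near $x=0$. In some fibre coordinate it is then given by a matrix $M(x)$ whose determinant has even order at $0$. A change of fibre coordinate replaces $M(x)$ by $c(x)A(-x)M(x)A(x)^{-1}$, which preserves this parity. But in the coordinate $y$ the determinant is $x$. This proves the claim. In the same way, $g_2$ exchanges the components of the fibre over $x=1$.

Let $E$ and $E'$ be components of the fibres over $0$ and $1$, and put $D=E+g_2E$. Then $g_2D=D$ and $g_1D=2f-D$, so $D$ is invariant modulo $2$. Since $g_2E$ lies over $\infty$, we have $D\cdot(E-E')=-1$. On the other hand, every invariant class $D_0$ satisfies $D_0\cdot E=\frac12D_0\cdot f=D_0\cdot E'$. So $D$ is not congruent to an invariant class modulo $2$.
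\end{proof}

\begin{Prp}\label{sepI}
The groups of List I are pairwise non-conjugate. Every group that preserves a pencil and has no special curve is conjugate to one of {\rm(1)--(8)}.
\end{Prp}
\begin{proof}
The groups (1) have a fixed point, and the others have none. Among (2)--(9), only two isomorphism classes occur more than once.
\begin{itemize}
\item The groups $(\Z2)^3$ are (3) with $n=1$, (4) and (7). We count their subgroups of order $4$ that have a fixed point. A subgroup of $V\times V$ has one exactly when both its projections are cyclic. This gives three subgroups for (3), and one for (4). In (7), each element outside the diagonal copy of $V$ fixes a curve of bidegree $(1,1)$, and any two of these curves meet. This gives six subgroups.
\item The groups $\Z2\times\Z4$ are (2) with $n=2$, (6) and (8). The $2$-torsion subgroup has a fixed point in the first and none in the second. Both have property (L), while the third does not.
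\end{itemize}
The groups (4), (6), (7), (8) preserve the pencil given by $x$ or $x/y$, and they have no special curve. We have just seen that they are conjugate neither to each other nor to (1), (2), (3), (5). So they represent the four further classes of Proposition~\ref{listI}.
\end{proof}

It follows that group (9) preserves no pencil.

\begin{Prp}\label{sepII}
Groups of different types in List II are not conjugate.
\end{Prp}
\begin{proof}
Set aside the groups $J'(\mu_2;x^2-c,x^2-1)$. For all the others, Lemma~\ref{curves} shows that $N$ is generated by the inertia groups of the special curves. So the isomorphism classes of $G$, $N$ and $G/N$ are conjugacy invariants, and they determine the type.

The group $J'(\mu_2;x^2-c,x^2-1)$ is isomorphic to $(\Z2)^3$. It has exactly one special curve, fixed by $\sigma=(x,-y,-z)$. The only other type with these properties is C.2,22. In that type, a subgroup of order $4$ that avoids the inertia group acts on the $x$-line as $V$, so it has no fixed point. In our group, the subgroup $\{(\pm x,\pm y,z)\}$ avoids $\sigma$ and fixes the smooth point $(0,0,i)$.
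\end{proof}

\begin{Prp}\label{sepIII}
The special curves of the groups of List III are as stated there. Groups of different types in this list are not conjugate, and none of them preserves a pencil.
\end{Prp}
\begin{proof}
Let $d\le3$. A diagonal group acts freely where all coordinates are non-zero, and the coordinate lines are rational. So a special curve lies in exactly one coordinate plane, and its inertia group consists of the reflections in that coordinate.

Conversely, the whole section by a coordinate plane is fixed by a non-trivial reflection in that coordinate. It is smooth, because $F$ then has no term linear in the coordinate. For a coordinate of weight $1$, the section is an anticanonical curve, hence elliptic. The other sections are these:
\begin{itemize}
\item for $d=2$, the plane quartic $w=0$, fixed by the scalar $i$;
\item for $d=1$, the canonical curve $w=0$ of genus $4$, fixed by the scalar $-1$;
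\item for $d=1$, the curve $z=0$ of genus $2$, fixed by the scalar $\om$.
\end{itemize}
For $d=4$, all involutions of the three groups are sign changes. The map $s_j$ fixes the elliptic curve $x_j=0$, and $s_js_k$ fixes four points. The last column of the table is now read off from the generators. No two entries agree in both of the last two columns, so the types are distinct.

If $G$ preserves a pencil, Lemma~\ref{curves} imposes three conditions. The inertia groups have order $2$. Together they generate a group of order at most $4$. Each special curve has an equivariant map of degree $2$ to $\PP^1$. This excludes at once every entry other than 3.6.2 and 4.42.

In these two cases, an element of order $3$, respectively $4$, acts freely on the special curve $x=0$, respectively $x_5=0$. It is therefore the translation by a point $\epsilon$ with $2\epsilon\ne0$. It moves every divisor class of degree $2$, so it preserves no map of degree $2$ to $\PP^1$.
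\end{proof}

\section{The classification and its consequences}
\emph{It remains to put the pieces together.}

\begin{proof}[Proof of the Theorem]
If $G$ preserves a pencil, it is conjugate to a group of List I or II, by Propositions~\ref{sepI} and~\ref{listII}. Otherwise (F1) gives a del Pezzo model of invariant Picard rank $1$. By Propositions~\ref{dlarge}, \ref{d1}, \ref{d2} and~\ref{d3}, the group is then (9) or belongs to List III.

We have exhibited smooth invariant surfaces for all the entries of List III. In List II, the conditions on the sets $B$ can be met by multiplying $p$, or $a$ and $b$, by general invariant functions. So every type occurs.

The groups of List I have no special curve, and those of Lists II and III have one. The groups of List II preserve a pencil, and those of List III do not. Within each list, the types are distinct by Propositions~\ref{sepI}, \ref{sepII} and~\ref{sepIII}.
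\end{proof}

\begin{proof}[Proof of the Corollary]
Assertion 1 follows from List I and Lemma~\ref{cs}, since non-trivial automorphisms of $\PP^2$ and $\PP^1\times\PP^1$ fix only rational curves. Assertion 2 follows from Lemma~\ref{curves} and Proposition~\ref{sepIII}. For assertion 3, the special curves of types C.2, C.ro.n and C.re.n have arbitrarily large genus for each $n$. All groups of List II have even order. The cyclic groups of List III have order at most $30$, and their odd orders are $3,5,9,15$. Assertion 4 is read off from the columns headed ``group''.
\end{proof}

\begin{Rem}
Theorem 2 of \cite{B1} asserts that every root of a non-trivial linear map of finite order is linearisable. This needs a further hypothesis: the map $\alpha$ of the introduction has $\alpha^2=(\om^2x,v)$, yet $\alpha^3$ fixes an elliptic curve. The assertion holds if the orders of the root and of the linear map have the same prime divisors. The two cyclic groups then have the same elements of prime order, hence the same special curves, and assertion 1 of the Corollary applies.
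\end{Rem}

\begin{thebibliography}{BeBl}\small
\bibitem[BB]{BB} L. Bayle, A. Beauville, \emph{Birational involutions of $\PP^2$}, Asian J. Math. 4 (2000).
\bibitem[Be]{Be} A. Beauville, \emph{$p$-elementary subgroups of the Cremona group}, J. Algebra 314 (2007).
\bibitem[BeBl]{BeBl} A. Beauville, J. Blanc, \emph{On Cremona transformations of prime order}, C. R. Math. Acad. Sci. Paris 339 (2004).
\bibitem[B1]{B1} J. Blanc, \emph{Finite abelian subgroups of the Cremona group of the plane}, thesis, Universit\'e de Gen\`eve, 2006, arXiv:math/0610368.
\bibitem[B2]{B2} J. Blanc, \emph{Linearisation of finite Abelian subgroups of the Cremona group of the plane}, Groups Geom. Dyn. 3 (2009), 215--266.
\bibitem[B3]{B3} J. Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. 86 (2011), 469--497.
\bibitem[BP]{BP} F. Bogomolov, Yu. Prokhorov, \emph{On stable conjugacy of finite subgroups of the plane Cremona group, I}, arXiv:1306.3045.
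\bibitem[CTZ]{CTZ} I. Cheltsov, Yu. Tschinkel, Zh. Zhang, \emph{Birational geometry of actions on del Pezzo surfaces}, arXiv:2604.20425.
\bibitem[Ci]{Ci} C. Ciliberto, \emph{Two-elementary rational covers of the plane}, arXiv:2603.01065.
\bibitem[D1]{D1} I. Dolgachev, \emph{Weighted projective varieties}, in: Group actions and vector fields, Lecture Notes in Math. 956, Springer, 1982.
\bibitem[D2]{D2} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.
\bibitem[DI]{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Vol. I, Progr. Math. 269, Birkh\"auser, 2009.
\bibitem[EA]{EA} M. Esna Ashari, \emph{$p$-elementary non-cyclic subgroups of the Cremona group of the plane}, arXiv:2607.09941.
\bibitem[dF]{dF} T. de Fernex, \emph{On planar Cremona maps of prime order}, Nagoya Math. J. 174 (2004).
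\bibitem[Is]{Is} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
\bibitem[KS]{KS} J. Koll\'ar, E. Szab\'o, \emph{Fixed points of group actions and rational maps}, appendix to a paper of Z. Reichstein and B. Youssin, Canad. J. Math. 52 (2000).
\bibitem[KT]{KT} A. Kresch, Yu. Tschinkel, \emph{Cohomology of finite subgroups of the plane Cremona group}, arXiv:2203.01876.
\bibitem[Lo]{Lo} K. Loginov, \emph{Finite abelian groups acting on rationally connected threefolds I: Groups of product type}, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), arXiv:2408.11645.
\bibitem[St]{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).
\bibitem[Ts]{Ts} V. Tsygankov, \emph{Equations of $G$-minimal conic bundles}, Sb. Math. 202 (2011), 1667--1721.
\end{thebibliography}
\end{document}
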